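\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Grass}{Grass}
\newcommand{\PGOR}{\mathbb{P}\mathrm{Gor}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}

\title{Artinian Gorenstein algebras with three quadratic relations:
Short proofs of the theorems of Iarrobino and Srinivasan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hilbert function $H=(1,h_1,\ldots,h_j=1)$ of a standard graded Artinian
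Gorenstein algebra is called a Gorenstein sequence, and the algebras with a
given $H$ are the points of a scheme $\PGOR(H)$. A.~Iarrobino and
H.~Srinivasan proved that $\Delta H_{\le j/2}$ is an $O$-sequence whenever
$H=(1,4,a,\ldots)$ with $a\le 7$. From this they deduced that $\PGOR(H)$ is
reducible when $H=(1,4,7,h,b,\ldots,1)$ with $8\le h\le 10$ and
$3h-b-17\ge 0$, one component being the closure of the locus where the
quadratic relations are $\langle wx,wy,wz\rangle$ in suitable coordinates.

We give short proofs of both results, in every characteristic
(Theorems~\ref{SI}, \ref{component}, \ref{several}). The first comes from a
dimension count in the Koszul complex of two linear forms. It needs no growth
theorem, no free resolution, and no induction. The second comes from writing
down six local equations on $\PGOR(H)$.
\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field of any characteristic, and let
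$A=R/I$ be a graded Artinian Gorenstein (GA) quotient of a polynomial ring $R$
over $K$. We write $h_i=\dim_K A_i$, and we call $H=(h_0,\ldots,h_j)$, where
$h_j\ne 0=h_{j+1}$, a \emph{Gorenstein sequence} of socle degree $j$ and
embedding dimension $h_1$. Its first difference is $\Delta H_i=h_i-h_{i-1}$.
One says that $H$ satisfies the \emph{SI condition} if $\Delta H_{\le j/2}$ is
an $O$-sequence, that is, the Hilbert function of some standard graded algebra.

In embedding dimension three, R.~Stanley \cite{St} derived the SI condition
from the structure theorem of D.~Buchsbaum and D.~Eisenbud \cite{BE}, and
F.~Zanello \cite{Z} later found an elementary inductive proof. There the scheme
$\PGOR(H)$ of GA quotients with Hilbert function $H$ is irreducible and smooth,
by work of S.~J.~Diesel and J.~O.~Kleppe \cite{D,Kl}. From embedding dimension
five onward, even unimodality of $H$ can fail \cite{BeI}.

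In embedding dimension four, M.~Boij found reducible schemes $\PGOR(H)$
\cite{Bj2}. A.~Iarrobino and H.~Srinivasan \cite{IS} then proved the two
theorems below, in which $R=K[w,x,y,z]$ and $\fC(H)\subset\PGOR(H)$ is the
locus where $I_2=\langle wx,wy,wz\rangle$ up to a change of coordinates.

\begin{uthm}[Theorem \ref{SI}; {\cite[Theorem 4.2, Proposition 4.4]{IS}}]
The SI condition holds for every Gorenstein sequence $(1,4,a,\ldots)$ with
$a\le 7$.
\end{uthm}

\begin{uthm}[Theorems \ref{component}, \ref{several};
{\cite[Theorems 4.6, 4.9]{IS}}]
Suppose that $H=(1,4,7,h,b,\ldots,1)$ is a Gorenstein sequence with $j\ge 6$
and $3h-b-17\ge 0$. Then $\overline{\fC(H)}$ is a generically smooth
irreducible component of $\PGOR(H)$. If $8\le h\le 10$, there is a second
component, containing a quotient of the coordinate ring of a smooth punctual
scheme in $\mathbb P^3$ whose Hilbert function agrees with $H$ through degree
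$j/2$.
\end{uthm}

\noindent The hypothesis $j\ge 6$ is automatic when $h\ge 8$, by the symmetry
of $H$.

In \cite{IS} the second theorem rests on the first. The first is proved
separately for each value of $h_3$, using the theorems of Macaulay and
Gotzmann, the symmetry of the minimal resolution, a classification of nets of
quadrics, the Hilbert schemes of space curves of low degree, and a long
analysis of the case $I_2=\langle w^2,wx,wy\rangle$. The other proof known to
us is due to J.~Migliore, U.~Nagel and F.~Zanello \cite{MNZ}, who work in
characteristic zero and cover the much wider range $h_4\le 33$ (see \cite{SS}
for unimodality when $h_4=34$). They prove unimodality first and the SI
condition afterwards. Already for ideals containing a quadric, their first step
uses an induction on the socle degree, Stanley's theorem, and E.~Davis's
theorem on maximal growth.

Our argument runs as follows. If $u,v$ are linear forms and $A/(u,v)$ vanishes
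above degree $d$, then duality shows at once that $\Delta H$ is nonincreasing
and nonnegative from degree $d$ to degree $j/2$ (Lemma~\ref{concave}). When
$h_2\le 7$, a general line $u=v=0$ provides such a $d$ for which $H_{\le d}$ is
explicitly known (Lemma~\ref{line}). These two lemmas give the first theorem.
For the second, we show that near a suitable point of $\PGOR(H)$ six equations
force $I_2=\langle wx,wy,wz\rangle$ (Proposition~\ref{six}). The orbit of this
net has dimension six, so $\overline{\fC(H)}$ is a component.

Reducing modulo two general linear forms, and splitting off a common factor,
are ideas taken from \cite[Lemma 2.4 and \S 3]{MNZ}; Lemma~\ref{concave} takes
the place of the induction there. For the second theorem we keep the plan of
\cite{IS}: the description of $\fC(H)$, the condition on linear relations among
cubics, and the algebras on the second component all come from that paper.
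Proposition~\ref{six} replaces its computation of $(I^2)_j$ and its use of
height three resolutions. No result of \cite{IS} or \cite{MNZ} is assumed.
Apart from Macaulay duality we quote only the theorems of Diesel and Kleppe,
and neither of these is needed for the SI condition or for the reducibility of
$\PGOR(H)$ (Remark~\ref{noDK}).

\section{Notation and basic lemmas}

From now on $R=K[w,x,y,z]$ and $R'=K[x,y,z]$. We recall Macaulay duality for a
polynomial ring $S$ (see \cite[Chapter 2, Appendix A]{IK}). A nonzero linear
functional $F\in S_j^*$, in other words a divided power form of degree $j$, has
\emph{catalecticant} maps
\[
C_i(F):S_i\to S_{j-i}^*,\qquad f\mapsto\bigl(g\mapsto F(fg)\bigr).
\]
Their kernels make up an ideal $\Ann F$, and $F\mapsto S/\Ann F$ is a bijection
from such $F$, taken up to scalars, to the GA quotients $A$ of socle degree
$j$. In particular,
\begin{equation}\label{duality}
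\text{multiplication } A_i\times A_{j-i}\to A_j\cong K
\text{ is a perfect pairing,}
\end{equation}
and $h_i=h_{j-i}$. In the projective space of all $F$, the locally closed
subscheme $\PGOR(H)$ is defined by requiring, for each $i$, that the minors of
$C_i(F)$ of size $h_i+1$ vanish and that some minor of size $h_i$ be
invertible.

\begin{theorem}[Diesel \cite{D}, Kleppe \cite{Kl}]\label{DK}
For $S=R'$ and any Gorenstein sequence $H'=(1,3,\ldots)$, the scheme
$\PGOR(H')$ is irreducible and smooth.
\end{theorem}

The next lemma is the main tool.

\begin{lemma}\label{concave}{\sc Concavity.}
Let $A$ be a GA algebra of socle degree $j$ and Hilbert function $H$, and let
$1\le d\le j/2$. Suppose that $A/(u,v)$ vanishes in degrees greater than $d$,
for some $u,v\in A_1$. Then
\[
\Delta H_d\ge \Delta H_{d+1}\ge\cdots\ge\Delta H_{\lfloor j/2\rfloor}\ge 0.
\]
\end{lemma}

\begin{proof}
For $d<i\le j+1-d$, consider the Koszul complex
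\[
A_{i-2}\xrightarrow{\ f\,\mapsto\,(vf,\,-uf)\ }A_{i-1}\oplus A_{i-1}
\xrightarrow{\ (f,g)\,\mapsto\,uf+vg\ }A_i .
\]
The second map is surjective, since $i>d$. An element in the kernel of the
first map annihilates the ideal $(u,v)$, which contains $A_{j+2-i}$ since
$j+2-i>d$; so it is zero by \eqref{duality}. Hence $h_{i-2}+h_i\le 2h_{i-1}$,
that is, $\Delta H_i\le\Delta H_{i-1}$.

Thus $\Delta H$ is nonincreasing from degree $d$ to degree $j+1-d$. For
$d\le i\le j/2$, this and the symmetry of $H$ give
$\Delta H_i\ge\Delta H_{j+1-i}=-\Delta H_i$.
\end{proof}

An \emph{order ideal} is a finite nonempty set $\Gamma$ of monomials that is
closed under taking divisors. We say that $\Gamma$ has \emph{type}
$(t_0,t_1,\ldots)$ if it contains $t_i$ monomials of degree $i$. The type is an
$O$-sequence, being the Hilbert function of the quotient by the monomials
outside $\Gamma$.

To construct algebras we use the classical lifting of monomials to points
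\cite{Ha,GMR}, followed by passage to a Gorenstein quotient as in \cite{Bj1}.
Here is a direct proof of what we need. Let $S=K[x_0,\ldots,x_n]$, fix distinct
elements $c_0=0,c_1,c_2,\ldots$ of $K$, and for
$\mu=x_1^{e_1}\cdots x_n^{e_n}$ put
\[
\tilde\mu=\prod_{k=1}^n\ \prod_{0\le s<e_k}(x_k-c_sx_0),\qquad
p_\mu=(1,c_{e_1},\ldots,c_{e_n}).
\]

\begin{lemma}\label{points}{\sc Algebras from points.}
Let $\Gamma$ be an order ideal in $x_1,\ldots,x_n$ whose members have degree at
most $j/2$. Let $\fZ=\{p_\mu\mid\mu\in\Gamma\}\subset\mathbb P^n$, define
$F\in S_j^*$ by $F(f)=\sum_{\mu\in\Gamma}f(p_\mu)$, and let $I=\Ann F$. Then
$I\supset I_\fZ$, and for $i\le j/2$
\begin{equation}\label{basis}
I_i=(I_\fZ)_i=\bigl\langle x_0^{\,i-\deg\mu}\tilde\mu\ \big|\
\mu\notin\Gamma,\ \deg\mu\le i\bigr\rangle .
\end{equation}
The algebra $S/I$ is GA of socle degree $j$, and $\Delta H(S/I)_{\le j/2}$ is
the type of $\Gamma$.
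\end{lemma}

\begin{proof}
Since $\tilde\mu\equiv\mu \bmod x_0$, the forms $x_0^{\,i-\deg\mu}\tilde\mu$
with $\deg\mu\le i$ are a basis of $S_i$. We have $\tilde\mu(p_\nu)\ne 0$
exactly when $\mu$ divides $\nu$. So the basis forms with $\mu\notin\Gamma$
vanish on $\fZ$, while those with $\mu\in\Gamma$ are independent as functions
on $\fZ$, by triangularity. This gives the second equality in \eqref{basis},
and shows that for $i\le j/2$ every function on $\fZ$ comes from $S_{j-i}$.

Clearly $I_\fZ\subset I$. Let $f\in I_i$ with $i\le j/2$, and let
$\mu\in\Gamma$. Choosing $g\in S_{j-i}$ equal to $1$ at $p_\mu$ and to $0$ on
the rest of $\fZ$, we get $f(p_\mu)=F(fg)=0$. This proves \eqref{basis}. In
particular $I_0=0$, so $F\ne 0$, and
$\dim(S/I)_i=\#\{\mu\in\Gamma\mid\deg\mu\le i\}$ for $i\le j/2$.
\end{proof}

\section{Quadrics in $\mathbb P^3$, and Gorenstein ideals}

Section \ref{linesec} supplies the linear forms required by
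Lemma~\ref{concave}. Section~\ref{Vsec} gives a criterion for
$\overline{\fC(H)}$ to be a component; it plays no part in the proof of the SI
condition.

\subsection{Restriction to a line}\label{linesec}

We use the fact that a general line in $\mathbb P^3$ misses a given closed
subset of dimension at most one.

\begin{lemma}\label{line}
Let $A=R/I$ be a GA algebra with $h_1=4$ and $h_2\le 7$, so that
$\dim I_2\ge 3$.
\begin{enumerate}[i.]
\item If $I_2$ has no common factor, then $A/(u,v)$ vanishes in degrees greater
than $2$, for some $u,v\in R_1$.
\item If $I_2$ has a common factor $\ell$, necessarily linear, let $d\ge 2$ be
the largest integer with $I_{\le d}\subset(\ell)$. Then
$h_i=\binom{i+2}{2}+1$ for $1\le i\le d$, and $A/(u,v)$ vanishes in degrees
greater than $d$, for some $u,v\in R_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $0\ne f\in I_2$. The elements of $I_2$ sharing a factor with $f$ lie
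in at most two proper subspaces, so some $g\in I_2$ is prime to $f$. Choose a
line $u=v=0$ missing the curve $f=g=0$. In the ring $S=R/(u,v)$ of binary
forms, $f$ and $g$ remain coprime. So $fS_1+gS_1$ has dimension four, and
equals $S_3$.

(ii) Write $I_2=\ell U$, with $U\subset R_1$ and $\dim U\ge 3$. The ideal
$\ell A$ is a cyclic module over $R/(U)$, a polynomial ring in at most one
variable, and it is nonzero in degree $j$ by \eqref{duality}. Hence
$\dim(\ell A)_i=1$ for $1\le i\le j$. As $d\le j$, and
$(A/\ell A)_i=(R/(\ell))_i$ for $i\le d$, the formula for $h_i$ follows.

Now take $g\in I_{d+1}$ not divisible by $\ell$. Choose a line $u=v=0$ missing
both the curve $\ell=g=0$ and the zero set of $U$, which is at most a point. In
$S=R/(u,v)$ the image of $U$ is $S_1$, and $\ell,g$ are coprime. So the image
of $I$ contains $\ell S_d+Kg=S_{d+1}$.
\end{proof}

\subsection{The locus where $I_2\cong\langle wx,wy,wz\rangle$}\label{Vsec}

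In this subsection $H=(1,4,7,\ldots,1)$ has socle degree $j\ge 4$, and we
assume that
\begin{equation}\label{Hprime}
H'=H-(0,1,1,\ldots,1,0)
\end{equation}
is a Gorenstein sequence. Put $X=\PGOR(H)$ and $\fV=\langle wx,wy,wz\rangle$.

Locally on $X$, row and column operations reduce $C_i(F)$ to an identity matrix
of size $h_i$ bordered by zeros. So $\cA=(\cO_X\otimes R)/\Ann F$ is a sheaf of
graded algebras, $\cA_i$ is locally free of rank $h_i$, and the fibre of $\cA$
at a point is the algebra which that point parametrizes. In particular
$I\mapsto I_2$ is a morphism $\pi:X\to\Grass(3,R_2)$.

Let $Y$ be the scheme-theoretic intersection of $X$ with the linear space of
those $F$ that vanish on $\fV R_{j-2}$. Its points are those with $I_2=\fV$, so
$\fC(H)=\GL_4\cdot Y$. We extend each $G\in(R'_j)^*$ to $R_j$ by zero on the
multiples of $w$, and we let $W^{[j]}\in R_j^*$ be the functional that takes
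the coefficient of $w^j$. The following description is that of
\cite[Theorems 3.7, 3.11]{IS}.

\begin{lemma}\label{fibre}
\begin{enumerate}[i.]
\item The map $G\mapsto F=G+W^{[j]}$ is an isomorphism from the punctured
affine cone over $\PGOR(H')$ onto $Y$. If $J=\Ann G\subset R'$, then
$R'_3\cap\Ann F=J_3$.
\item The scheme $Y$ is smooth, and $\fC(H)$ is irreducible of dimension
$6+\dim Y$.
\item At every point of $\overline{\fC(H)}$, the net $I_2$ has a common factor.
\end{enumerate}
\end{lemma}

\begin{proof}
The functionals vanishing on $\fV R_{j-2}$ are the $F=G+cW^{[j]}$. For $0<i<j$,
the matrix of $C_i(F)$ in monomial bases is block diagonal, with blocks
$C_i(G)$, $(c)$ and $0$. All minors of size four of $C_1(F)$ are multiples of
$c$, so $c$ is invertible on $Y$ and we may normalize $c=1$. The minors of size
$k+1$ of $C_i(F)$ then generate the same ideal as the minors of size $k$ of
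$C_i(G)$. The conditions for $i=0,j$ say only that $F$, respectively $G$, is
nonzero, and follow from those for $i=1$. This gives the isomorphism in (i),
and the block form of $C_3(F)$ gives the statement about $J_3$.

The nets with a common factor are the image of the injective morphism
$\mathbb P^3\times\Grass(3,R_1)\to\Grass(3,R_2)$, $(\ell,U)\mapsto\ell U$. This
image is closed, which proves (iii). The orbit of $\fV$ corresponds to the open
set $\ell\notin U$, so it has dimension six. By (i) and Theorem~\ref{DK}, $Y$
is smooth and irreducible. Hence $\fC(H)=\GL_4\cdot Y$ is irreducible, and
$\pi$ maps it onto that orbit with fibres the translates of $Y$. This proves
(ii).
\end{proof}

We say that $J_3$ \emph{has no linear relation} if multiplication
$R'_1\otimes J_3\to J_4$ is injective.

\begin{proposition}\label{six}{\sc Six local equations.}
Let $p\in Y$ be the point $G+W^{[j]}$, let $J=\Ann G$, and suppose that $J_3$
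has no linear relation. Then $X$ is smooth at $p$, and $\overline{\fC(H)}$ is
the irreducible component of $X$ through $p$.
\end{proposition}

\begin{proof}
Let $A$ be the algebra at $p$. Let $N$ be the space of triples
$q=(q_1,q_2,q_3)$ of quadrics in $R'$ with $q_1\in K[y,z]$, and put
\[
\delta(q)=(yq_3-zq_2,\ zq_1-xq_3,\ xq_2-yq_1).
\]
We claim that $\delta:N\to A_3^{\oplus 3}$ is injective. If
$\delta(q)=(f_1,f_2,f_3)$ vanishes in $A$, then each $f_k$ lies in $J_3$, by
Lemma~\ref{fibre}(i). Since $xf_1+yf_2+zf_3=0$, the hypothesis gives $f_k=0$ in
$R'$ for all $k$. Then $xq_2=yq_1$ shows that $x$ divides $q_1$. So $q_1=0$,
and hence $q_2=q_3=0$.

Let $\cO$ be the local ring of $X$ at $p$. The six monomials of $R'_2$ together
with $w^2$ are a basis of $A_2$, hence of the free module $\cA_2\otimes\cO$. So
in $\cA\otimes\cO$ we can write
\[
wx=a_1w^2+Q_1,\qquad wy=a_2w^2+Q_2,\qquad wz=a_3w^2+Q_3,
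\]
where $a_k\in\cO$ and $Q_k\in\cO\otimes R'_2$ all vanish at $p$. Let $\bar\cO$
be the quotient of $\cO$ by the following six elements: $a_1,a_2,a_3$, and the
coefficients of $x^2,xy,xz$ in $Q_1$.

Over $\bar\cO$ the triple $Q=(Q_1,Q_2,Q_3)$ lies in $\bar\cO\otimes N$. It is
in the kernel of
\[
\delta:\bar\cO\otimes N\to(\cA_3\otimes\bar\cO)^{\oplus 3},
\]
because $Q=(wx,wy,wz)$ in $\cA\otimes\bar\cO$. By the claim, this map of free
modules has a maximal minor that is nonzero at $p$, hence a unit, and the map
is injective. So $Q=0$, and $\fV$ vanishes in $\cA\otimes\bar\cO$. This says
that the equations of $Y$ hold in $\bar\cO$, so that $\bar\cO$ is a quotient of
$\cO_{Y,p}$. Six equations lower the dimension of the Zariski tangent space by
at most six. By Lemma~\ref{fibre}(ii), therefore,
\[
\dim\fC(H)\le\dim_pX\le\dim T_pX\le 6+\dim T_pY=\dim\fC(H).
\]
Equality holds throughout, and both assertions follow.
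\end{proof}

\section{Hilbert functions $H=(1,4,a,\ldots,4,1)$, and components of
$\PGOR(H)$}

We now prove the two theorems of the Introduction. Given $H$ of socle degree
$j$, we put $m=\lfloor j/2\rfloor$, define $H'$ by \eqref{Hprime}, and write
$t_i=\Delta H'_i$. Thus $t_0=1$, $t_1=2$, and
\[
\Delta H_{\le m}=(1,3,t_2,\ldots,t_m).
\]

\begin{theorem}\label{SI}
Let $H=(1,4,a,\ldots)$ be a Gorenstein sequence with $a\le 7$. Then for some
$d$ with $1\le d\le m$,
\begin{equation}\label{shape}
t_i=i+1\ \text{ for } i\le d,\qquad t_d\ge t_{d+1}\ge\cdots\ge t_m\ge 0 .
\end{equation}
Consequently $\Delta H_{\le j/2}$ is an $O$-sequence, and $H'$ is a Gorenstein
sequence.
\end{theorem}

\begin{proof}
Let $H=H(R/I)$ with $R/I$ a GA algebra. In proving \eqref{shape} we may assume
that $m\ge 2$. If $I_2$ has no common factor, Lemmas~\ref{line}(i) and
\ref{concave} give
\[
3\ge a-4=t_2\ge t_3\ge\cdots\ge t_m\ge 0 .
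\]
This is \eqref{shape}, with $d=2$ if $a=7$ and $d=1$ otherwise. If $I_2$ has a
common factor, take $d\ge 2$ from Lemma~\ref{line}(ii), so that $t_i=i+1$ for
$i\le\min(d,m)$. When $d\ge m$ we replace $d$ by $m$ and are done. When $d<m$,
Lemma~\ref{concave} gives the remaining inequalities.

By \eqref{shape}, the set $\Gamma=\{x^ky^{i-k}\mid 0\le i\le m,\ 0\le k<t_i\}$
is an order ideal of type $\Delta H'_{\le m}$. So $\Gamma\cup\{z\}$ is an order
ideal of type $\Delta H_{\le m}$, and the latter is an $O$-sequence. Finally,
$H'$ is symmetric, so Lemma~\ref{points} applied to $\Gamma$ yields a GA
quotient of $R'$ with Hilbert function $H'$.
\end{proof}

Suppose now that $H=(1,4,7,h,b,\ldots,1)$ with $j\ge 6$. An ideal
$J\subset R'$ with $H(R'/J)=H'$ has $\dim J_3=11-h$ and $\dim J_4=16-b$. So the
inequality $3h-b-17\ge 0$ says that $\dim(R'_1\otimes J_3)\le\dim J_4$, as is
necessary if $J_3$ is to have no linear relation.

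\begin{theorem}\label{component}
Let $H=(1,4,7,h,b,\ldots,1)$ be a Gorenstein sequence with $j\ge 6$ and
$3h-b-17\ge 0$. Then $\overline{\fC(H)}$ is a generically smooth irreducible
component of $\PGOR(H)$, of dimension $7+\dim\PGOR(H')$.
\end{theorem}

\begin{proof}
By Theorem~\ref{SI}, the results of Section~\ref{Vsec} apply to $H$. It
therefore suffices to find one GA algebra $R'/J$ with Hilbert function $H'$
such that $J_3$ has no linear relation. By \eqref{shape} and symmetry we have
$7\le h\le 11$, with $b=7$ if $j=6$ and $b\ge h$ if $j\ge 7$. Hence
$3h\ge b+17\ge 24$.

{\bf Case $h\ge 10$.} Here $\dim J_3\le 1$, so any $J$ will do.

{\bf Case $h=9$.} Here $t_3=2$, and $t_4=b-9\le 1$ if $m\ge 4$. Let $e\le m$ be
the last degree with $t_e\ne 0$. By \eqref{shape}, the monomials in $x,y$
outside $(x^3,xy^2,y^{e+1})$ form an order ideal of type $\Delta H'_{\le m}$.
Lemma~\ref{points}, with $x_0=z$, gives an ideal $J$ with
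\[
J_3=\langle\, x(x-c_1z)(x-c_2z),\ xy(y-c_1z)\,\rangle .
\]
A linear relation between two cubics requires a common quadratic factor, and
these have none.

{\bf Case $h=8$.} Here $b=7$, so $j=6$ and $H'=(1,3,6,7,6,3,1)$. Take
$J=(x^3,y^3,z^3)$.
\end{proof}

\begin{theorem}\label{several}{\sc Reducibility of $\PGOR(H)$.}
Let $H=(1,4,7,h,b,\ldots,1)$ be a Gorenstein sequence with $j\ge 6$ and
$h\le 10$.
\begin{enumerate}[i.]
\item There are a smooth punctual scheme $\fZ\subset\mathbb P^3$ and a GA
quotient $A=R/I$ of $R/I_\fZ$ such that $H(A)=H$, $I_i=(I_\fZ)_i$ for
$i\le j/2$, and $I_2=\langle xy,xz,yz\rangle$.
\item If $8\le h\le 10$ and $3h-b-17\ge 0$, then $\PGOR(H)$ has at least two
irreducible components: $\overline{\fC(H)}$, and one containing $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $t_3=h-7\le 3$, \eqref{shape} shows that
$\Delta H_{\le m}=(1,3,3,t_3,\ldots,t_m)$ is nonnegative and nonincreasing from
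degree one on. Let $\Gamma$ consist of $1$ and, for each $1\le i\le m$, the
first $\Delta H_i$ of the monomials $x^i,y^i,z^i$. This is an order ideal of
type $\Delta H_{\le m}$, and Lemma~\ref{points} with $x_0=w$ gives (i).

The net $\langle xy,xz,yz\rangle$ has no common factor, so
$A\notin\overline{\fC(H)}$ by Lemma~\ref{fibre}(iii). Together with
Theorem~\ref{component}, this proves (ii).
\end{proof}

\begin{remark}\label{noDK}
Theorem~\ref{DK} serves only to show that $\overline{\fC(H)}$ is irreducible
and that $X=\PGOR(H)$ is generically smooth along it. Indeed, in the proof of
Proposition~\ref{six}, Krull's height theorem alone gives
$\dim_pX\le 6+\dim Y_0$, where $Y_0$ is a component of $Y$ of largest dimension
through $p$. The irreducible set $\GL_4\cdot Y_0\subset\fC(H)$ has dimension at
least $6+\dim Y_0$. So its closure is a component of $X$, and it misses the
algebra $A$ of Theorem~\ref{several}.
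\end{remark}

\begin{remark}
Lemma~\ref{concave} also gives the SI condition in embedding dimension three
\cite{St,Z}. Given a GA algebra $R'/J$ with $J_1=0$, let $d$ be the largest
integer with $J_d=0$, and choose a point $u=v=0$ of $\mathbb P^2$ at which some
element of $J_{d+1}$ is nonzero. Then $R'/(J,u,v)$ vanishes above degree $d$.
So through degree $j/2$ the first difference of $H(R'/J)$ has the form
\eqref{shape}.
\end{remark}

\end{document}
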